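\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,fullpage}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\scrO}{\mathcal{O}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\lra}{\longrightarrow}

\title{Deformations of good crepant resolutions without mixed Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman and Laza compared the first-order deformations of a good crepant
resolution of an isolated rational singularity with those of its exceptional
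divisor. Their argument rests on two vanishing theorems from mixed Hodge
theory. We give a short proof of their result in all dimensions $n\ge3$,
including proofs of both vanishing theorems. The main step is to solve one
$\dbar$-equation on a punctured neighborhood of the singular point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,x)$ be an isolated rational singularity. A resolution
$\pi\colon\hX\to X$ is \textsl{good} if the reduced fiber
$E=\pi^{-1}(x)=\bigcup_{i=1}^rE_i$ is a simple normal crossing divisor, and
\textsl{crepant} if $K_{\hX}\cong\scrO_{\hX}$. The basic example with both
properties is the total space of the canonical bundle of a Fano manifold.
First-order deformations of $\hX$ are classified by $H^1(\hX;T_{\hX})$, and
those of $E$ by $\TT^1_E$. A deformation of $E$ deforms its singularities, and
this gives a map $\TT^1_E\to H^0(E;T^1_E)$. Its kernel $H^1(E;T^0_E)$ consists
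of the locally trivial deformations. The main result of Friedman and Laza on
these spaces is \cite[Theorem 2.6]{FL}, summarized in \cite[Theorem 1.1]{FL}.
We prove all six of its parts in Theorem~\ref{main}. The summary is as follows.

\begin{theorem}[Friedman--Laza]\label{intro}
Suppose that $\pi$ is good and crepant and that $n=\dim X\ge3$. Then both
$H^1(\hX;T_{\hX})$ and $\TT^1_E$ map onto $H^0(E;T^1_E)$. The map
$H^1(\hX;T_{\hX})\to\TT^1_E$ is onto exactly when $H^2(\hX;T_{\hX}(-E))=0$.
When this holds, every locally trivial first-order deformation of $E$ comes
from a first-order deformation of $(\hX;E_1,\dots,E_r)$.
\end{theorem}

The difficulty lies in two statements, both of which are quoted in \cite{FL}:
\begin{align}
H^q\bigl(\hX;\Omega^p_{\hX}(\log E)(-E)\bigr)&=0\quad\text{for }p+q>n,
\label{A}\\
H^q(E;\scrO_E)&=0\quad\text{for }q>0.\label{B}
\end{align}
The first is due to Guill\'en, Navarro Aznar, Pascual Gainza and Puerta
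\cite{GNPP} and to Steenbrink \cite{S85}. The second is
\cite[Lemma 2.14]{S83}. The original proofs use mixed Hodge theory.

There are later approaches to \eqref{A}. Arapura, Matsuki, Patel and
W{\l}odarczyk \cite{AMPW} deduce it, for projective morphisms of algebraic
varieties, from a logarithmic Akizuki--Nakano theorem for
$\mathbb{Q}$-divisors. They prove that theorem by reduction to positive
characteristic, and also from Steenbrink's global theorem by Kawamata
coverings. Huang, Liu, Wan and Yang \cite{HLWY} prove a version for compact
K\"ahler manifolds by constructing an $L^2$ Dolbeault resolution of the
logarithmic forms, and Watanabe \cite{W} builds on this to obtain theorems of
Steenbrink type for big line bundles.

Our proof of \eqref{A} takes place in one neighborhood of $x$. It needs no
algebraization, compactification or covering, and no $L^2$ Dolbeault
resolution. The observation is that one does not have to identify $L^2$
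cohomology with sheaf cohomology. It is enough that smooth cocycles be square
integrable, and that square integrable primitives be currents with values in
the right bundle. Both facts follow from a single pointwise estimate. The
metric itself is well known. Potentials of the form $-\log(-\log|f|^2)$ appear
in the work of Ohsawa \cite{O} and Saper \cite{Sa}. Grant Melles and Milman
\cite{GM} take for $f$ the generators of an ideal whose blowup is a resolution,
as we do. For the use of such potentials when $p=n$, see Ruppenthal \cite{R}.

The paper is organized as follows. Section~\ref{vanishing} proves \eqref{A} and
\eqref{B}. The proof of \eqref{B} is the usual one, through the surjectivity of
$H^q(E;\C)\to H^q(E;\scrO_E)$ (\textit{cf.} \cite{S83} and
\cite[Section 1]{F83}); we check this surjectivity directly, without weight or
Hodge filtrations. Section~\ref{deformations} deduces the theorem. The
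reduction to \eqref{A} and \eqref{B}, and the complexes used in it, are due to
Friedman and Laza. We arrange it around one morphism of long exact sequences.

\subsection*{Notation and conventions}
We take $X$ to be a normal Stein representative of dimension $n$, smooth
outside $x$. Resolutions are isomorphisms over $X-\{x\}$, but need not be
projective or K\"ahler. For $\mathcal F$ coherent on $\hX$ and $q>0$, we have
$H^q(\hX;\mathcal F)=(R^q\pi_*\mathcal F)_x$. Thus this group is zero for
$q\ge n$, and a class in it is zero if it vanishes on some neighborhood of $E$.
We write $\TT^i_E=\operatorname{Ext}^i(\Omega^1_E,\scrO_E)$ and
$T^i_E=\mathcal{E}xt^i(\Omega^1_E,\scrO_E)$.

Besides basic sheaf theory, Serre duality, and the Dolbeault theorem for forms
and currents, we use three classical results.
\begin{enumerate}[label={\rm(\alph*)}]
\item \textsl{Hironaka's resolution theorem and Chow lemma}
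\cite{H64,HR,H75}. Given a resolution $\hX\to X$, there is, after shrinking
$X$, an ideal $(f_1,\dots,f_m)$ with zero set $\{x\}$ whose blowup $Z\to X$ is
a good resolution and factors through a morphism $g\colon Z\to\hX$.

\item \textsl{The $L^2$ existence theorem} of Andreotti--Vesentini and
H\"ormander \cite[Theorem 5.1]{D}. Let $(U,\omega)$ be a complete K\"ahler
$n$-fold, and let $\varphi$ be a smooth real function with
$i\partial\dbar\varphi=a\omega$ for a constant $a>0$. If $p+q>n$, then every
$\dbar$-closed $(p,q)$-form in $L^2(U,e^{-\varphi}dV)$ equals $\dbar u$, as a
distribution, for some $u\in L^2(U,e^{-\varphi}dV)$. (The curvature operator in
\textit{loc.\ cit.} is here the positive scalar $a(p+q-n)$.)

\item \textsl{Hodge symmetry} \cite[Section 5]{DGMS}. On a compact Moishezon
manifold, antiholomorphic forms are closed, and each Dolbeault class of type
$(0,q)$ contains exactly one of them.
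\end{enumerate}

\section{Two vanishing theorems for a good resolution}\label{vanishing}

In this section $\pi\colon\hX\to X$ is any good resolution. We first construct
the metric.

Choose $f=(f_1,\dots,f_m)$ and $g\colon Z\to\hX$ as in (a), and let
$F=g^{-1}(E)$, with its reduced structure. We may assume that
$X\subseteq\C^M$, with coordinates $w_l$, so that
$Z\subseteq\C^M\times\Pee^{m-1}$. Add the products $w_lf_j$ to the list $f$.
The map from $Z$ to projective space defined by $f$ is now the restriction of a
Segre embedding. Hence $\theta=i\partial\dbar\log|f|^2$ extends from $Z-F$ to a
K\"ahler form on $Z$. After shrinking $X$ and multiplying $f$ by a large
constant, we may assume that $\{|f|\le1\}$ is compact. Set
\[
W=\{|f|<1\}\subseteq\hX,\qquad U=W-E,\qquad \rho=-\log|f|^2 .
\]
We also regard $U$ as an open subset of $Z$. On $U$ we use the K\"ahler form
\begin{equation}\label{metric}
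\omega=-i\partial\dbar\log\rho
=\frac{\theta}{\rho}+\frac{i\,\partial\rho\wedge\dbar\rho}{\rho^2},
\end{equation}
with norm $|\cdot|$ and volume form $dV$. It is complete, because
$\log\rho\colon U\to\mathbb{R}$ is proper and has bounded differential by
\eqref{metric}.

By a \textsl{log form of type $(p,q)$} on $\hX$ we mean a $C^\infty$
$(0,q)$-form with values in $\Omega^p_{\hX}(\log E)$, and similarly on $(Z,F)$.
On $U$ it is an ordinary $(p,q)$-form. Log forms pull back under $g$ to log
forms.

\begin{lemma}\label{integrable}\leavevmode
\begin{enumerate}
\item Let $\alpha$ be a $C^\infty$ $(0,q)$-form on $\hX$ with values in
$\Omega^p_{\hX}(\log E)(-E)$, where $p+q>n$. Then
$\int_U|\alpha|^2\rho^{2n}\,dV<\infty$.
\item Let $\beta$ be a log form of type $(p,q)$ with compact support in $W$,
where $p+q\le n$. Then $\int_U|\beta|^2\rho^{-2n}\,dV<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
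By compactness, it suffices to integrate over the part of $U$ in a closed
coordinate polydisk $\{|z_j|\le\frac12\}$ of $Z$ in which $F$ is defined by
$h=z_1\cdots z_k$, $k\ge0$. Let $d\lambda$ be Lebesgue measure. We have
\begin{equation}\label{rho}
\rho=-\sum_{j\le k}m_j\log|z_j|^2+(\text{a smooth function}),\qquad m_j\ge1.
\end{equation}
We claim that every log form $\gamma$ of type $(p,q)$ on the polydisk satisfies
\begin{equation}\label{estimate}
|\gamma|^2\,dV\le C\rho^{\,p+q-n}(1+\rho^{-1})\,|h|^{-2}\,d\lambda .
\end{equation}
We may assume that $\gamma=\sigma\wedge d\bar z_J$, where $\sigma$ is a log
form of type $(p,0)$. Then, for a universal constant $c$,
\[
|\gamma|^2\,dV=c\,|d\bar z_J|^2\,\sigma\wedge\bar\sigma\wedge\omega^{n-p}.
\]
Since $\omega\ge\theta/\rho$, we have $|d\bar z_J|^2\le C\rho^q$. Since
$\partial\rho\wedge\partial\rho=0$,
\[
\omega^{n-p}=\rho^{\,p-n}\bigl(\theta^{n-p}
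+(n-p)\rho^{-1}\,i\,\partial\rho\wedge\dbar\rho\wedge\theta^{n-p-1}\bigr).
\]
Consider the frame formed by $dz_j/z_j$ for $j\le k$, $dz_j$ for $j>k$, and
their conjugates. The forms $\sigma$, $\theta$ and $\partial\rho$ have bounded
coefficients in this frame, and the wedge product of the whole frame is a
constant times $|h|^{-2}d\lambda$. This proves \eqref{estimate}.

(i) A local equation of $E$ pulls back to a multiple of $h$, so
$g^*\alpha=h\gamma$ for a log form $\gamma$. By \eqref{estimate}, the integrand
is at most a polynomial in $\rho$ times $d\lambda$. This is integrable by
\eqref{rho}.

(ii) On the support of $\beta$, the function $\rho$ has a positive lower bound.
There $\rho^{\,p+q-n}(1+\rho^{-1})$ is bounded, and
$\bigl|\log|z_j|\bigr|\le C\rho$ for $j\le k$ by \eqref{rho}. So the integrand
is at most
\[
C\rho^{-2n}|h|^{-2}\,d\lambda\le
C'\prod_{j\le k}\frac{1}{|z_j|^2(\log|z_j|)^2}\,d\lambda,
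\]
which is integrable.
\end{proof}

\begin{proposition}\label{propA}
Let $\mathcal F=\Omega^p_{\hX}(\log E)(-E)$, $0\le p\le n$. Then
$H^q(\hX;\mathcal F)=0$ for $p+q>n$.
\end{proposition}

\begin{proof}
Represent a class by a smooth $\dbar$-closed $(0,q)$-form $\alpha$ with values
in $\mathcal F$. By Lemma~\ref{integrable}(i), we can apply (b) with
$\varphi=-2n\log\rho$. We obtain a $(p,q-1)$-form $u$ on $U$ with
\[
\dbar u=\alpha,\qquad \int_U|u|^2\rho^{2n}\,dV<\infty .
\]
By Lemma~\ref{integrable}(ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{pairing}
\int_U|u|\,|\beta|\,dV<\infty
\end{equation}
for every log form $\beta$ of total degree at most $n$ with compact support in
$W$.

Since $\Omega^n_{\hX}(\log E)(-E)=K_{\hX}$, the wedge product identifies
$\mathcal F^\vee\otimes K_{\hX}$ with $\Omega^{n-p}_{\hX}(\log E)$. Thus the
test forms for $\mathcal F$-valued $(0,q-1)$-currents on $W$ are the compactly
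supported log forms of type $(n-p,n-q+1)$. These have total degree at most $n$.
By \eqref{pairing}, $u$ therefore has locally integrable coefficients as an
$\mathcal F$-valued form on $W$, and it defines such a current.

It remains to see that $\dbar u=\alpha$ holds across $E$. Choose a smooth
$\chi\colon\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$, and put $\chi_\nu=\chi(\log\rho-\nu)$. As $\nu\to\infty$, we have
$\chi_\nu\to1$ and $\dbar\chi_\nu\to0$ pointwise on $U$, and $|\dbar\chi_\nu|$
is uniformly bounded. Let $\beta$ be a log form of type $(n-p,n-q)$ with
compact support in $W$. Then $\chi_\nu\beta$ has compact support in $U$, so
\[
(-1)^{p+q}\int_U\chi_\nu\,\alpha\wedge\beta
=\int_U\chi_\nu\,u\wedge\dbar\beta+\int_Uu\wedge\dbar\chi_\nu\wedge\beta .
\]
The form $\alpha\wedge\beta$ is smooth on $W$, and \eqref{pairing} applies to
both $\beta$ and $\dbar\beta$. Dominated convergence gives
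$(-1)^{p+q}\int\alpha\wedge\beta=\int u\wedge\dbar\beta$. This says that
$\dbar u=\alpha$ as $\mathcal F$-valued currents on $W$. Currents compute the
cohomology of the vector bundle $\mathcal F$, so the class of $\alpha$ vanishes
on $W$, and hence on $\hX$.
\end{proof}

\begin{proposition}\label{propB}
If $(X,x)$ is rational, then $H^q(E;\scrO_E)=0$ for $q>0$.
\end{proposition}

\begin{proof}
Since $\pi$ is proper, $H^q(E;\C)=(R^q\pi_*\C)_x$. So the map
$H^q(E;\C)\to H^q(E;\scrO_E)$ factors through $(R^q\pi_*\scrO_{\hX})_x=0$. We
show that this map is onto.

Let $E^{[k]}$ be the disjoint union of the $(k+1)$-fold intersections of the
$E_i$. Its components are compact manifolds. They are Moishezon, being images
under $g$ of subvarieties of the projective variety $F$. By the
Mayer--Vietoris resolutions of $\C_E$ and $\scrO_E$, the two groups are
computed by the double complexes of smooth forms $A^j(E^{[k]})$ and
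$A^{0,j}(E^{[k]})$. The map between them takes the $(0,j)$-component. By (c),
the antiholomorphic forms make up a subcomplex of the first, which maps
quasi-isomorphically to the second for each fixed $k$, and hence on total
complexes. Surjectivity follows.
\end{proof}

\section{Deformations in the good crepant case}\label{deformations}

From now on, $(X,x)$ is rational, $n\ge3$, and $\pi$ is good and crepant. Write
\[
T=T_{\hX},\qquad L=T_{\hX}(-\log E),\qquad
N=N_{E/\hX}=\scrO_{\hX}(E)/\scrO_{\hX},\qquad N_i=N_{E_i/\hX}.
\]
We omit the underlying space from cohomology groups when it is clear.
Contraction with a holomorphic volume form gives
$L\cong\Omega^{n-1}_{\hX}(\log E)(-E)$. Adjunction gives $N_i\cong\omega_{E_i}$
and $N\cong\omega_E$, so that $H^j(N)$ is dual to $H^{n-1-j}(E;\scrO_E)$. By
Propositions~\ref{propA} and~\ref{propB},
\begin{equation}\label{input}
H^j(L)=0\quad\text{for }j\ge2,\qquad H^0(N)=H^1(N)=0 .
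\end{equation}

Let $h=z_1\cdots z_k$ be a local equation of $E$. The natural map $T\to N$
sends $\xi=\sum a_j\,\partial/\partial z_j$ to
$\xi(h)/h=\sum_{j\le k}a_j/z_j$. Its kernel is therefore $L$, and its image is
$Q=\bigoplus_iN_i$. Following \cite{FL}, consider the complexes
\[
\mathcal D^\bullet=[\,T\to N\,],\qquad \mathcal C^\bullet=[\,T|_E\to N\,]
\]
in degrees $0$ and $1$. The space $\HH^1(\mathcal D^\bullet)$ classifies
first-order deformations of $\hX$ together with the Cartier divisor $E$, while
$H^1(L)$ classifies those of $(\hX;E_1,\dots,E_r)$. The complex
$\mathcal C^\bullet$ is dual to the conormal resolution of $\Omega^1_E$. So it
has hypercohomology $\TT^i_E$ and cohomology sheaves $T^i_E$, and we have exact
sequences
\begin{gather}
0\lra T(-E)\lra L\lra T^0_E\lra0,\label{T0}\\
0\lra Q\lra N\lra T^1_E\lra0.\label{T1}
\end{gather}

The quotients $\mathcal D^\bullet/L$ and $\mathcal C^\bullet/T^0_E$ are the
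same complex $[\,Q\to N\,]$, which is quasi-isomorphic to $T^1_E[-1]$. Hence
the restriction $\mathcal D^\bullet\to\mathcal C^\bullet$ induces a morphism of
long exact sequences
\begin{equation}\label{ladder}
\begin{CD}
H^{j-2}(T^1_E)@>>>H^j(L)@>>>\HH^j(\mathcal D^\bullet)@>>>H^{j-1}(T^1_E)
@>>>H^{j+1}(L)\\
@| @VVV @VVV @| @VVV\\
H^{j-2}(T^1_E)@>>>H^j(T^0_E)@>>>\TT^j_E@>>>H^{j-1}(T^1_E)
@>>>H^{j+1}(T^0_E).
\end{CD}
\end{equation}
For $j\ge1$ the upper right term is zero by \eqref{input}. Therefore
\begin{equation}\label{onto}
\HH^j(\mathcal D^\bullet)\to H^{j-1}(T^1_E)\quad\text{and}\quad
\TT^j_E\to H^{j-1}(T^1_E)\quad\text{are onto for all }j\ge1 .
\end{equation}

We can now prove \cite[Theorem 2.6]{FL}, with its parts in their original
order. Parts (v) and (vi) give Theorem~\ref{intro}.

\begin{theorem}\label{main}
With the above assumptions, the following hold.
\begin{enumerate}
\item The forgetful map $\HH^1(\mathcal D^\bullet)\to H^1(T)$ is an
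isomorphism. Thus the divisor $E$ extends to every first-order deformation of
$\hX$, and restriction defines a map $H^1(T)\to\TT^1_E$.

\item $H^0(T^1_E)\cong\bigoplus_iH^1(N_i)\cong\bigoplus_iH^1(E_i;\omega_{E_i})$.
This space has dimension $\sum_ih^{0,n-2}(E_i)$. It is zero exactly when every
first-order deformation of $\hX$ induces a locally trivial deformation of $E$.

\item $H^1(T^1_E)$ is dual to the cokernel of
$H^{n-3}(E;\scrO_E)\to\bigoplus_iH^{n-3}(E_i;\scrO_{E_i})$. Its dimension is
$r-1$ if $n=3$, and $\sum_ih^{0,n-3}(E_i)$ if $n>3$.

\item $H^2(T)\cong\bigoplus_iH^2(N_i)$ and $H^2(T^0_E)\cong H^3(T(-E))$, and
there is an exact sequence
\[
0\lra H^3(T(-E))\lra\TT^2_E\lra H^1(T^1_E)\lra0 .
\]
If $H^3(T(-E))=0$, as is automatic for $n=3$, then the obstruction space
$H^2(T^0_E)$ for locally trivial deformations vanishes, and $\TT^2_E$ has the
dimension given in {\rm(iii)}.

\item Both $H^1(T)$ and $\TT^1_E$ map onto $H^0(T^1_E)$.

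\item The maps $H^1(T)\to\TT^1_E$ and $H^1(L)\to H^1(T^0_E)$ both have cokernel
$H^2(T(-E))$. So each is onto exactly when this group vanishes, and then every
locally trivial first-order deformation of $E$ comes from one of
$(\hX;E_1,\dots,E_r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In the exact sequence
$H^0(N)\to\HH^1(\mathcal D^\bullet)\to H^1(T)\to H^1(N)$, the outer terms
vanish by \eqref{input}.

\smallskip
(v) Given (i), this is \eqref{onto} for $j=1$.

\smallskip
(ii), (iii) By \eqref{T1} and \eqref{input}, $H^0(T^1_E)\cong H^1(Q)$, and
$H^1(T^1_E)$ is the kernel of $H^2(Q)\to H^2(N)$. Under adjunction, $Q\to N$ is
the natural map $\bigoplus_i\omega_{E_i}\to\omega_E$, which is dual to
$\scrO_E\to\bigoplus_i\scrO_{E_i}$. Now apply Serre duality. The space
$H^{n-3}(E;\scrO_E)$ consists of the constants if $n=3$, since $E$ is
connected, and it is zero if $n>3$ by Proposition~\ref{propB}. The last
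assertion of (ii) follows from (v).

\smallskip
(iv) Since $H^2(L)=H^3(L)=0$, the two isomorphisms come from
$0\to L\to T\to Q\to0$ and from \eqref{T0}. The bottom row of \eqref{ladder}
then gives the short exact sequence, by \eqref{onto} for $j=1,2$.

\smallskip
(vi) For $j=1$, the middle three terms of each row of \eqref{ladder} form a
short exact sequence, with the same quotient $H^0(T^1_E)$. By (i) and the snake
lemma, the two maps have isomorphic cokernels. By \eqref{T0} and $H^2(L)=0$,
the cokernel of $H^1(L)\to H^1(T^0_E)$ is $H^2(T(-E))$.
\end{proof}

\begin{remark}
Some input of Akizuki--Nakano type, such as (b), is to be expected, because
Theorem~\ref{intro} contains a case of that vanishing theorem. Let
$\tau\colon\hX\to E$ be the total space of the canonical bundle of a Fano
manifold $E$ of dimension $n-1\ge2$. The canonical bundle deforms with $E$, so
$H^1(T)\to\TT^1_E$ is onto, and thus $H^2(T(-E))=0$. The exact sequence
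\[
0\lra\scrO_{\hX}\lra T(-E)\lra\tau^*(T_E\otimes K_E^{-1})\lra0
\]
and rationality show that $H^2$ of the last term vanishes. As $\tau$ has a
section, it follows that
$H^2(E;\Omega^{n-2}_E\otimes K_E^{-2})=H^2(E;T_E\otimes K_E^{-1})=0$.
\end{remark}

\end{document}
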